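\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}

\title[Inhomogeneous Diophantine approximation]{Twisted determinant equations and inhomogeneous Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every irrational $\alpha$, every real $\beta$ and every $\theta<12/35$, the inequality $\|\alpha n+\beta\|<n^{-\theta}$ has infinitely many solutions with no prime factor above $(\log n)^{C(\theta)}$. The previous range $\theta<1/3$, due to Yau and Baker, ends where the classical Type II information runs out, and it had been extended only for $\beta=0$.

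We prove Type II estimates past this barrier which are uniform in $\beta$, including one for arbitrary coefficients. They rest on a power saving for the determinant equation with two arbitrary weights and a real additive twist, obtained by amplification and Kloosterman's refinement of the circle method.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $\alpha\in\R\setminus\mathbb{Q}$ and $\beta\in\R$, and consider the inequality
\begin{equation}\label{eq:main}
\|\alpha n+\beta\|<n^{-\theta},
\end{equation}
where $\|\cdot\|$ is the distance to the nearest integer and $n$ is restricted to a multiplicatively defined set, such as the primes or the smooth numbers. The usual way to find solutions of size $x$ is to estimate the Type II sums
\[
\sum_{m\sim x/N}\ \sum_{n\sim N}a_mb_n\one_{\|\alpha mn+\beta\|<x^{-\theta}}.
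\]
Vinogradov's method, as refined by Vaughan \cite{Vau}, does this for all $\beta$ in the range $x^{\theta+\eps}\le N\le x^{1-2\theta-\eps}$. This range is empty once $\theta\ge1/3$. Ford--Maynard \cite[\S2]{FM} explain why the same barrier appears for many other sparse sets.

In the homogeneous case $\beta=0$, Heath-Brown--Jia \cite{HBJ} extracted further information from Kloosterman sums, and Matom\"aki \cite{Mat} used their reduction to reach every $\theta<1/3$ for primes.\footnote{According to \cite{LS}, unpublished notes of Maynard give some $\theta>1/3$ in this problem.} Irving \cite{Irv} carried the reduction past the barrier, obtaining $\theta<8/23$ for products of two primes. Nath--Rahaman \cite{NR} recently obtained $\theta<6/17$ for smooth numbers.

None of these works treats a general shift $\beta$, which attaches an extra phase to the dual variables. For smooth numbers and general $\beta$, the best result is due to Baker \cite{Bak}, following Yau \cite{Yau}: there are infinitely many $(\log n)^C$-smooth solutions if $\theta<\frac13-\frac{2}{3C}$. For primes, Li \cite{Li} obtained $\theta<28/87$, while Leung--Sachpazis \cite{LS} went beyond $1/3$ for $\alpha$ of finite type, assuming the existence of sufficiently strong Siegel zeros.

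Here we cross the Type II barrier unconditionally, for every $\beta$. Write $P^+(n)$ for the largest prime factor of $n$.

\begin{theorem}\label{thm:smooth}
For every $\theta<12/35$ there is a constant $C=C(\theta)$ with the following property. For any irrational $\alpha$ and any real $\beta$, there are infinitely many positive integers $n$ such that
\[
\|\alpha n+\beta\|<n^{-\theta}\qquad\text{and}\qquad P^+(n)\le(\log n)^C.
\]
\end{theorem}

To state the Type II estimates, call a complex sequence $(b_n)$ \emph{admissible} if it is supported on $(N,4N]$ and $|b_n|\le\tau(n)$. Call it \emph{factorable} if
\[
b_n=\sum_{\substack{pu=n\\ p\sim N^{1/6},\ u\sim N^{5/6}}}\gamma_p\gamma'_u\qquad\text{with }|\gamma_p|,|\gamma'_u|\le1,
\]
where $p$ need not be prime. Factorable sequences are admissible. Fix a real function $\Psi\in C_c^\infty((-1,1))$ and put $\psi_H(t):=\sum_{j\in\Z}\Psi(H(t-j))$.

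\begin{theorem}\label{thm:typeII}
There are absolute constants $\eta_0\in(0,\frac1{12}]$ and $C_0\ge6$ for which the following holds. Let $2\le H\le N\le M\le N^2$ and $K:=N/H$. Suppose that $|\alpha-a/q|\le q^{-2}$, where $(a,q)=1$ and $M\le q\le N^2$. Then for any admissible sequence $(b_n)$, uniformly in $\beta\in\R$,
\begin{equation}\label{eq:typeII}
\sum_{m\sim M}\bigg|\sum_nb_n\Big(\psi_H(\alpha mn+\beta)-\frac{\hat\Psi(0)}{H}\Big)\bigg|
\ll MN^{o(1)}\bigg(K^{1/2}+K^{C_0}\Big(\frac{N^{2-\eta}}{M}\Big)^{1/2}\bigg)
\end{equation}
with $\eta=\eta_0$. If $(b_n)$ is factorable, one may take $\eta=1/12$.
\end{theorem}

The trivial bound is $MKN^{o(1)}$. With $x=MN$ and $K$ a small power of $N$, we therefore save a power when $N\le x^{1/(3-\eta)-\eps}$, whereas Vaughan's estimate needs $N<x^{1/3}$.

The main input is a bound for a twisted determinant equation. Given $N$ and $Z>0$, we say that $\xi\in\R$ is \emph{$Z$-minor} if $\|r\xi\|>Z/N$ for every integer $1\le r\le Z$. For $Z<1$ this condition is vacuous.

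\begin{theorem}\label{thm:det}
There is an absolute constant $\nu_0\in(0,\frac12]$ for which the following holds. Fix $w\in C_c^\infty(\R)$. Let $k\in\Z\setminus\{0\}$ and $\xi_1,\xi_2\in\R$, where $\xi_2$ is $Z$-minor for some $0<Z\le N^{1/6}$. Then for any admissible sequences $(b_n),(b'_n)$,
\[
\sD:=\sum_{h_1n_1-h_2n_2=k}b_{n_1}b'_{n_2}\,w\Big(\frac{h_1}N\Big)w\Big(\frac{h_2}N\Big)e(\xi_1h_1-\xi_2h_2)\ll N^{2+o(1)}Z^{-\nu}
\]
with $\nu=\nu_0$. If $(b_n)$ is factorable, one may take $\nu=1/2$.
\end{theorem}

For $\xi_1=\xi_2=0$, the sum $\sD$ has an asymptotic formula coming from bounds for bilinear forms with Kloosterman fractions. Such bounds were first proved by Duke--Friedlander--Iwaniec \cite{DFI}, and were improved by Bettin--Chandee \cite{BC}, Dong--Robles--Zeindler \cite{DRZ} and Pascadi \cite{Pas}. They also handle frequencies close to rationals of small denominator. Theorem~\ref{thm:det} concerns the remaining frequencies, for which Poisson summation produces Kloosterman fractions whose numerators vary with $n_1$ and $n_2$.

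\subsection{Applications}

Theorem~\ref{thm:smooth} is a case of a result on product sets. We call $\mathcal A\subset\Z_+$ \emph{$\delta$-dense} if $|\mathcal A\cap(X,2X]|\ge X^{1-\delta}$ for all sufficiently large $X$.

\begin{corollary}\label{cor:sets}
Let $\alpha$ be irrational and let $\beta$ be real.
\begin{itemize}
\item[$(i)$] There is an absolute $\delta>0$ such that for any $\delta$-dense sets $\mathcal A,\mathcal B$, the inequality \eqref{eq:main} with $\theta=\frac13+\delta$ has infinitely many solutions $n\in\mathcal A\cdot\mathcal B$.
\item[$(ii)$] For each $\theta<12/35$ there is $\delta=\delta(\theta)>0$ such that for any $\delta$-dense sets $\mathcal A,\mathcal B,\mathcal C$, the inequality \eqref{eq:main} has infinitely many solutions $n\in\mathcal A\cdot\mathcal B\cdot\mathcal C$.
\end{itemize}
\end{corollary}

In particular, some $\theta>1/3$ is admissible for products of exactly two primes, which is an inhomogeneous counterpart of Irving's theorem. For each $k\ge3$, every $\theta<12/35$ is admissible for products of exactly $k$ primes.

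Our results have two limitations. We do not improve the known exponents for primes, which would need a much longer Type II range. Also, at the single shift $\beta=0$, the exponents $8/23$ and $6/17$ of \cite{Irv,NR} remain larger than our $12/35=0.3428\ldots$.

\subsection{Informal outline}

Suppose that $N$ is barely larger than $H$. As in \cite{HBJ,Irv}, Cauchy--Schwarz in $m$ and Fourier expansion lead to
\[
\sum_{\substack{0<|k|\le N^2\\ \|\alpha k\|\le1/M}}\ \sum_{\substack{h_1n_1-h_2n_2=k\\ |h_1|,|h_2|\le N}}b_{n_1}\bar b_{n_2}\,e\big(\beta(h_1-h_2)\big),
\]
which must be shown to be smaller than $N^2$. There are about $N^2/M=N^3/x$ values of $k$, and each inner sum has about $N^2$ terms. Saving $N^\eta$ in the inner sum thus allows $\theta<1/(3-\eta)$.

If $\beta$ is minor, we draw the cancellation from the twist. We remove the weights $b_n$ by Cauchy--Schwarz, arranging that all new variables are linear forms in the entries of a single matrix of determinant $k$. The phase then stays linear, and Kloosterman's refinement bounds its sum over such matrices by about $N^{3/2}$ at generic frequencies. If $n_1$ has a factor of size $R$, one application of Cauchy--Schwarz is enough; the factorization of smooth numbers is used for the same purpose in \cite{NR}. The square of the normalized sum is then at most about $R^{-1}+R^2N^{-1/2}$, so $R=N^{1/6}$ saves $N^{1/12}$ and gives the exponent $12/35$. For arbitrary weights, the amplifier of Duke--Friedlander--Iwaniec \cite{DFI} takes the place of this factor.

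If $\beta$ is close to $c/r$ with $r$ small, the inner sum has a main term, which may be too large. It comes from pairs of solutions of $\alpha mn+\beta\approx j$ for which the vectors $(n,rj-c)$ are proportional. We count these pairs directly, after discarding a few values of $m$. The other pairs give ordinary Kloosterman fractions.

\subsection{Some technical highlights}

\begin{itemize}
\item[$(i)$] We amplify by grouping terms into residue classes, as Pascadi \cite[\S3.2]{Pas} does following Maynard \cite{May}. We record the classes of two matrix entries rather than one, so no coprimality between $n_1$ and $n_2$ is required.
\item[$(ii)$] As in Bettin--Chandee \cite{BC}, the complementary divisor stays inside the second Cauchy--Schwarz step. In our setting, the diagonal must be enlarged to include every choice of parameters for which $\xi_2$ cannot be recovered from the final frequencies.
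\item[$(iii)$] Lemma~\ref{lem:quadric} tracks two frequencies in a skew box. One of them pays for the congruence conditions, and the other detects that $\xi_2$ is minor.
\end{itemize}

\subsection{General notation}

We write $e(t)=e^{2\pi it}$ and $\hat w(t)=\int_\R w(y)e(-ty)\,dy$. For a $1$-periodic function $F$, the Fourier coefficients are $\hat F(k)=\int_0^1F(y)e(-ky)\,dy$. The relation $m\sim M$ means $M<m\le2M$, and $\tau$ is the divisor function. A factor $N^{o(1)}$ stands for $O_\eps(N^\eps)$ for all $\eps>0$, and we use it to absorb divisor bounds without comment. An error is \emph{negligible} if it is $O_A(N^{-A})$ for all $A$. Implied constants may depend on $\eps$ and on fixed smooth weights, but the exponents in $K^{O(1)}$ and $L^{O(1)}$ are absolute. In a fraction, $\bar n$ is the inverse of $n$ modulo the denominator. Finally, $\Phi\ge0$ is a fixed smooth function supported in $[\frac12,5]$ and equal to $1$ on $[1,4]$.

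\section{Preliminaries}

\subsection{Standard arithmetic tools}

\begin{lemma}[Spacing]\label{lem:spacing}
Suppose that $|\alpha-a/q|\le q^{-2}$ with $(a,q)=1$. For $V,A,\delta>0$ and $\gamma\in\R$,
\begin{align}
\#\{1\le v\le V:\|\alpha v+\gamma\|\le\delta\}&\ll(V/q+1)(q\delta+1),\label{eq:count}\\
\sum_{1\le v\le V}\min\big(A,\|\alpha v\|^{-1}\big)&\ll(AV/q+V+q)\log2q.\label{eq:minsum}
\end{align}
\end{lemma}

\begin{proof}
We have $\|\alpha v\|\ge1/(2q)$ for $0<|v|\le q/2$. Split $(0,V]$ into intervals of length at most $q/2$. On each of them the points $\alpha v$ are $1/(2q)$-spaced modulo $1$, and on the first they are also at distance at least $1/(2q)$ from $0$. Both bounds follow.
\end{proof}

\begin{lemma}[Incomplete Kloosterman sums]\label{lem:weil}
For $s\in\Z_+$, $A\in\Z$, $\gamma\in\R$ and any interval $I$,
\[
\sum_{\substack{n\in I\\ (n,s)=1}}e\Big(\frac{A\bar n}s+\gamma n\Big)\ll_\eps s^\eps\bigg(s^{1/2}+|I|\Big(\frac{(A,s)}s\Big)^{1/2}\bigg).
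\]
\end{lemma}

\begin{proof}
Write $A/s=A'/s'$ in lowest terms. Use M\"obius inversion to remove the coprimality of $n$ with those primes of $s$ which do not divide $s'$. This leaves at most $\tau(s)$ sums of the same shape, with modulus $s'$, numerator coprime to $s'$, and length at most $|I|$. Cut each into $O(1+|I|/s')$ intervals of length at most $s'$. By completion and Weil's bound \cite[Corollary 11.12]{IK}, each interval contributes $O(s^\eps\sqrt{s'})$.
\end{proof}

\begin{lemma}[{Duke--Friedlander--Iwaniec \cite[Theorem 2]{DFI}}]\label{lem:DFI}
For $A\in\Z\setminus\{0\}$ and complex sequences $(\gamma_m),(\gamma'_n)$,
\[
\sum_{\substack{m\sim X_1,\ n\sim X_2\\ (m,n)=1}}\gamma_m\gamma'_n\,e\Big(\frac{A\bar n}m\Big)\ll_\eps\|\gamma\|_2\|\gamma'\|_2(|A|+X_1X_2)^{3/8}(X_1+X_2)^{11/48+\eps}.
\]
\end{lemma}

\begin{lemma}[Trivial count]\label{lem:trivial}
Let $0<|k|\ll N^2$ and $g\in\Z_+$. The equation $mx-ny=k$ has $O(N^{2+o(1)}/g)$ integer solutions with $m,n\asymp N$, $x,y\ll N$ and $g\mid n$.
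\end{lemma}

\begin{proof}
We may assume $g\ll N$. There are $O(N^2/g)$ pairs $(n,y)$, and each has $N^{o(1)}$ extensions with $x\neq0$. If $x=0$ then $ny=-k$, which gives $N^{1+o(1)}$ solutions.
\end{proof}

\begin{lemma}[Minor frequencies]\label{lem:minor}
Let $\xi$ be $Z$-minor, where $0<Z\le N^{1/2}$.
\begin{itemize}
\item[$(i)$] If $B\ge1$ and $|\xi'-\xi|\le B/N$, then $\xi'$ is $Z/(2B)$-minor.
\item[$(ii)$] If $0<|k|\ll N^2$, $1\le R\le N$ and $J\ll R$, then
\[
\sum_{s\le2N}\frac{(k,s)^{1/2}}{s^{1/2}}\sum_{1\le j\le J}\min\Big(\frac Ns,\frac R{\|sj\xi\|}\Big)\ll N^{o(1)}\Big(\frac{RN}Z+R^2(ZN)^{1/2}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $r\le Z/(2B)$ we have $\|r\xi'\|>Z/N-rB/N\ge Z/(2N)$, which proves $(i)$.

For $(ii)$, fix $g=(k,s)$ and a dyadic range $s/g\sim S$, so that $gS\ll N$. If $g>Z$, the first entry of the minimum gives $O(RN/Z)$. Suppose that $g\le Z$. Dirichlet's theorem provides coprime $c,r$ with $r\le N/Z$ and $|r\xi-c|\le Z/N$, and $r>Z$ because $\xi$ is $Z$-minor. Put $v=sj$ and apply \eqref{eq:minsum} with the approximation $c/r$. The contribution is
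\[
\ll\frac{RN^{o(1)}}{S^{1/2}}\sum_{v\le2gSJ}\min\Big(\frac N{gSR},\frac1{\|v\xi\|}\Big)\ll\frac{RN^{o(1)}}{S^{1/2}}\Big(\frac NZ+gSR\Big).
\]
This is acceptable, since $gS^{1/2}\ll(ZN)^{1/2}$.
\end{proof}

\subsection{Linear phases on the determinant surface}

The following lemma is an application of Kloosterman's refinement. For determinant $1$, sums of a related kind occur in Str\"ombergsson's work \cite{Str} on affine lattices.

\begin{lemma}\label{lem:quadric}
Let $1\le R\le N$, $0<|k|\ll N^2$ and $\zeta\in\R^4$. Let $w_1,\dots,w_4$ be smooth functions supported in a fixed interval, with $w_i^{(j)}\ll_j1$, and put
\[
\sQ:=\sum_{x_1x_2-x_3x_4=k}w_1\Big(\frac{x_1}{RN}\Big)w_2\Big(\frac{x_2}{N/R}\Big)w_3\Big(\frac{x_3}N\Big)w_4\Big(\frac{x_4}N\Big)e(\zeta\cdot x).
\]
Then
\begin{equation}\label{eq:quadric}
\sQ\ll N^{1+o(1)}\sum_{s\le2N}\frac{(k,s)^{1/2}}{s^{1/2}}\min\Big(\frac Ns+R,\ \frac1{\|s\zeta_1\|},\ \frac R{\|s\zeta_2\|}\Big).
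\end{equation}
In particular, if $R=1$ and some $\zeta_i$ is $Z$-minor with $Z\le N^{1/3}$, then $\sQ\ll N^{2+o(1)}/Z$.
\end{lemma}

\begin{proof}
Detect the equation by an integral over $\R/\Z$, and use the Farey dissection of order $Q=\lceil N\rceil$ (see \cite[Chapter 20]{IK}). The arc around a reduced fraction $a/s$ consists of the points $a/s+z$ with
\[
-\frac1{s(s+s')}<z\le\frac1{s(s+s'')},
\]
where $s',s''\in(Q-s,Q]$ are determined by $s'\equiv\bar a\equiv-s''\pmod s$. Thus $|z|\le1/(sN)$, and for fixed $s$ and $z$ the residue $\bar a$ runs over the reduced classes in an interval of length at most $s$.

Let $(A_1,A_2,A_3,A_4)=(RN,N/R,N,N)$. By Poisson summation modulo $s$, the sum over $x_1,x_2$ at the point $a/s+z$ equals
\[
\frac{N^2}s\sum_{c_1,c_2\in\Z}e\Big(-\frac{\bar ac_1c_2}s\Big)I\Big(N^2z;\ A_1\Big(\zeta_1-\frac{c_1}s\Big),\ A_2\Big(\zeta_2-\frac{c_2}s\Big)\Big),
\]
where $I(t;v_1,v_2):=\iint w_1(y_1)w_2(y_2)e(ty_1y_2+v_1y_1+v_2y_2)\,dy_1\,dy_2$. Put $T=1+|t|$. Integrating first over $y_i$ shows that $I\ll T^{-1}(1+|v_i|/T)^{-4}$ for $i=1,2$, and hence
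\[
I\ll T^{-1}(1+|v_1|/T)^{-2}(1+|v_2|/T)^{-2}.
\]
The sum over $x_3,x_4$ has an analogous expansion, with phase $e(\bar ac_3c_4/s)$. For fixed $c_1,\dots,c_4$, the sum over $a$ of $e((-ak+\bar a(c_3c_4-c_1c_2))/s)$ is $O((k,s)^{1/2}s^{1/2+\eps})$, by Lemma~\ref{lem:weil} with $n=\bar a$.

We sum over each $c_i$ using
\[
\sum_{c\in\Z}\Big(1+\frac{|c-\omega|}{\rho}\Big)^{-2}\ll(1+\rho)\Big(1+\frac{\|\omega\|}\rho\Big)^{-2},\qquad \omega=s\zeta_i,\quad\rho=\frac{sT}{A_i}.
\]
Change variables from $z$ to $\delta=sT/N\in[s/N,3]$. The sums over $c_3,c_4$ are $O(1)$, and we obtain
\[
\sQ\ll N^{1+o(1)}\sum_{s\le2N}\frac{(k,s)^{1/2}}{s^{1/2}}\int_{s/N}^3\Big(\frac1{\delta^2}+\frac R\delta\Big)\Big(1+\frac{R\|s\zeta_1\|}\delta\Big)^{-2}\Big(1+\frac{\|s\zeta_2\|}{R\delta}\Big)^{-2}d\delta.
\]
The term $\delta^{-2}$ contributes at most $\min(N/s,\|s\zeta_1\|^{-1},R\|s\zeta_2\|^{-1})$ to the integral. The term $R/\delta$ contributes $O(\min(R\log2N,\|s\zeta_1\|^{-1}))$. This proves \eqref{eq:quadric}.

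When $R=1$ the four variables play symmetric roles, up to the sign of $k$. The last assertion therefore follows from Lemma~\ref{lem:minor}$(ii)$ with $J=1$.
\end{proof}

\section{The twisted determinant equation}

In this section we prove Theorem~\ref{thm:det}. The sum is empty unless $|k|\ll N^2$. Fix a small $\eps>0$. By Lemma~\ref{lem:trivial} we may assume that $Z\ge N^\eps$ and that $N$ is large in terms of $\eps$.

\subsection{Factorable coefficients}

Put $R=N^{1/6}$ and $U=N/R$, and write $n_1=pu$ with $p\sim R$ and $u\sim U$. We apply Cauchy--Schwarz in $u$, $n_2$ and the class of $h_2$ modulo $u$. This class satisfies $h_2n_2\equiv-k\pmod u$, so the number of outer triples is
\[
\ll\sum_{g\mid k}g\cdot\frac Ug\cdot\frac Ng\ll UN^{1+o(1)}.
\]
Insert the majorant $\Phi(u/U)\Phi(n_2/N)$ and expand the square, marking the second copies of $p,h_1,h_2$ with primes. Then $h_2'=h_2+ju$ for an integer $j\ll R$. Setting $X=ph_1$, the two determinant equations become
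\[
Xu-h_2n_2=k,\qquad p'h_1'=X+jn_2.
\]
Consequently
\begin{equation}\label{eq:factCS}
|\sD|^2\ll\frac{N^{2+o(1)}}R\sum_{p,p'\sim R}\ \sum_{j\ll R}|\sQ(p,p',j)|,
\end{equation}
where
\begin{multline*}
\sQ(p,p',j):=\sum_{\substack{Xu-h_2n_2=k\\ p\mid X,\ p'\mid X+jn_2}}w\Big(\frac X{pN}\Big)\Phi\Big(\frac uU\Big)w\Big(\frac{h_2}N\Big)\Phi\Big(\frac{n_2}N\Big)\\
\times\bar w\Big(\frac{X+jn_2}{p'N}\Big)\bar w\Big(\frac{h_2+ju}N\Big)e\Big(\frac{\xi_1X}p-\frac{\xi_1(X+jn_2)}{p'}+\xi_2ju\Big).
\end{multline*}

The terms with $j=0$ contribute $O(N^{2+o(1)})$ to the sum in \eqref{eq:factCS}. Indeed, if $X\neq0$ then $u,p,p'$ divide the nonzero integer $k+h_2n_2$. If $X=0$ then $h_2n_2=-k$, and there are $O(UR^2N^{o(1)})$ terms.

For $j\neq0$, open the two factors $\bar w$ by Fourier inversion, truncating both integrals at $N^\eps$ with negligible error. The frequency of $u$ becomes $j\xi$, where $\xi=\xi_2+O(N^{\eps-1})$ does not depend on $p,p',j$. By Lemma~\ref{lem:minor}$(i)$, $\xi$ is $\frac12ZN^{-\eps}$-minor. Next detect the two divisibility conditions by averaging
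\[
e\Big(\frac{aX}p+\frac{a'(X+jn_2)}{p'}\Big)
\]
over $a\bmod p$ and $a'\bmod p'$. We may now apply \eqref{eq:quadric} with $(x_1,x_2,x_3,x_4)=(X,u,h_2,n_2)$.

As $a,a'$ vary, $s\zeta_1$ is uniformly distributed on a coset of $D^{-1}\Z/\Z$, where $D=[p,p']/(s,[p,p'])$. So for $A>0$, the average of $\min(A,\|s\zeta_1\|^{-1})$ is $O(A/D+\log N)$. Moreover,
\[
\sum_{p,p'\sim R}\frac1D\le\sum_{l\le4R^2}\frac{\tau(l)^2(s,l)}l\ll N^{o(1)}.
\]
For each $\xi$, the terms with $j\ne0$ therefore contribute
\[
\ll N^{1+o(1)}\sum_{s\le2N}\frac{(k,s)^{1/2}}{s^{1/2}}\sum_{1\le j\ll R}\bigg(R^2+\min\Big(\frac Ns,\frac R{\|sj\xi\|}\Big)\bigg).
\]
By Lemma~\ref{lem:minor}$(ii)$, this is $O\big(N^{1+2\eps}(R^3N^{1/2}+RN/Z+R^2(ZN)^{1/2})\big)$. Returning to \eqref{eq:factCS},
\[
|\sD|^2\ll N^{4+3\eps}\Big(\frac1R+\frac{R^2}{N^{1/2}}+\frac1Z+\frac{RZ^{1/2}}{N^{1/2}}\Big)\ll\frac{N^{4+3\eps}}Z,
\]
since $Z\le R=N^{1/6}$. This proves Theorem~\ref{thm:det} for factorable $(b_n)$.

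\subsection{The first Cauchy--Schwarz}

We now allow arbitrary admissible sequences. Let $L=Z^{\nu_1}$, where $\nu_1>0$ is a small absolute constant to be chosen. Rename $(n_1,n_2,h_1,h_2)$ as $(m,n,x,y)$. By a \emph{point} we mean an integer tuple $P=(m,n,x,y)$ with $mx-ny=k$ and $m,n\in[N/2,5N]$. With
\[
\phi(P):=w(x/N)w(y/N)e(\xi_1x-\xi_2y),
\]
we have $\sD=\sum_Pb_mb'_n\phi(P)$.

For each $m$ there are $\gg L/\log L$ primes $\ell\sim L$ with $\ell\nmid m$. We average the sum over $P$ trivially over these primes, and group the pairs $(\ell,P)$ according to
\[
\big(m,\ \ell n\bmod m,\ \bar\ell y\bmod m\big).
\]
The product of the two residues is $-k$ modulo $m$, so there are $O(N^{2+o(1)})$ groups. Cauchy--Schwarz over the groups gives
\begin{equation}\label{eq:CS1}
|\sD|^2\ll\frac{N^{2+o(1)}}{L^2}\sS_1,\qquad
\sS_1:=\sum_{\text{links}}b'_{n_1}\bar{b'_{n_2}}\,\Phi(m/N)\phi(P_1)\bar{\phi(P_2)}.
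\end{equation}
Here a \emph{link} consists of two points $P_i=(m,n_i,x_i,y_i)$ with the same $m$, and two primes $\ell_1,\ell_2\sim L$ not dividing $m$, such that
\begin{equation}\label{eq:link}
\ell_1n_1-\ell_2n_2=dm,\qquad\ell_2y_1-\ell_1y_2=fm
\end{equation}
for some integers $d,f$. We call $\Phi(m/N)\phi(P_1)\bar{\phi(P_2)}$ the \emph{weight} of the link, and we count only links of nonzero weight. These have $d,f\ll L$. Given $P_1,\ell_1,\ell_2$, the classes of $n_2$ and $y_2$ modulo $m$ are determined, so there are $O(1)$ choices of $P_2$.

We discard three kinds of links: those with $\ell_1=\ell_2$; those with $\ell_1\ne\ell_2$ and $d=0$, for which $\ell_2\mid n_1$; and those with $(n_1,n_2,k)>L$. By Lemma~\ref{lem:trivial}, each kind contributes $O(LN^{2+o(1)})$ to $\sS_1$.

\subsection{The second Cauchy--Schwarz}

The \emph{type} of a remaining link is $\pi=(\ell_1,\ell_2,d)$, where $\ell_1\neq\ell_2$ and $0<|d|\ll L$. Let $A_\pi(n_1,n_2)$ be the total weight of the links of type $\pi$ with given $n_1,n_2$. By Cauchy--Schwarz in $n_1,n_2$,
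\begin{equation}\label{eq:CS2}
\sS_1\ll LN^{2+o(1)}+N^{1+o(1)}\Big(\sum_{\pi,\pi'}|\sS_2(\pi,\pi')|\Big)^{1/2},
\end{equation}
where
\[
\sS_2(\pi,\pi'):=\sum_{(n_1,n_2,k)\le L}\Phi\Big(\frac{n_1}N\Big)\Phi\Big(\frac{n_2}N\Big)A_\pi(n_1,n_2)\bar{A_{\pi'}(n_1,n_2)}.
\]

\begin{lemma}\label{lem:diag}
For all types $\pi,\pi'$, one has $\sS_2(\pi,\pi')\ll N^{2+o(1)}/L$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz it suffices to treat $\pi'=\pi$. For fixed $\pi$, the pairs $(n_1,n_2)$ and $(m,n_1)$ determine each other. Let $g$ be the greatest common divisor of $m$ and $n_1$. There are $O(g)$ choices for $x_1,y_1$, and none unless $g\mid k$. Hence $A_\pi\ll g\one_{g\mid k}$. By \eqref{eq:link} and $\ell_2\nmid m$ we also have $g\mid n_2$, so $g\le L$. Finally $\ell_1n_1\equiv dm\pmod{\ell_2}$, and therefore
\[
\sS_2(\pi,\pi)\ll\sum_{g\mid k,\ g\le L}g^2\cdot\frac Ng\cdot\frac N{gL}\ll\frac{N^{2+o(1)}}L.\qedhere
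\]
\end{proof}

Call a pair of types \emph{generic} if
\begin{equation}\label{eq:generic}
\ell_1\ell_2'\ne\ell_2\ell_1'\qquad\text{and}\qquad d(\ell_1'-\ell_2')\ne d'(\ell_1-\ell_2).
\end{equation}
All four products are nonzero, so by the divisor bound only $L^{4+o(1)}$ pairs are not generic.

\subsection{The generic terms}

\begin{proposition}\label{prop:generic}
If $\nu_1$ is sufficiently small, then $\sum_{(\pi,\pi')\text{ generic}}|\sS_2(\pi,\pi')|\ll N^{2+o(1)}$.
\end{proposition}

\begin{proof}
We first express every variable in terms of $P_1$. In a link, \eqref{eq:link} and the determinant equations give
\begin{equation}\label{eq:P2}
n_2=\frac{\ell_1n_1-dm}{\ell_2},\qquad y_2=\frac{\ell_2y_1-fm}{\ell_1},\qquad x_2=x_1-\frac{dy_1}{\ell_1}-\frac{fn_1}{\ell_2}+\frac{dfm}{\ell_1\ell_2}.
\end{equation}
Attach to the link the rational vector
\[
(z_1,z_2):=\Big(\frac{\ell_2x_1}d,\ \frac{\ell_1x_1}d-y_1\Big),\qquad\text{which satisfies }n_1z_2-n_2z_1=k.
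\]
Since $dz_1,dz_2\in\Z$, the greatest common divisor $g_0$ of $n_1,n_2$ divides $dk$. Thus $g_0\le|d|L$ in the sum $\sS_2$.

Now take a second link, of type $\pi'$ and with the same $n_1,n_2$. Its vector satisfies the same linear equation, so
\begin{equation}\label{eq:sigma}
z_1'=z_1+\sigma n_1,\qquad z_2'=z_2+\sigma n_2
\end{equation}
for a rational number $\sigma$. We have $\sigma\ll L$ and $dd'g_0\sigma\in\Z$, so $\sigma$ has height $L^{O(1)}$. There are therefore at most $L^B$ possible tuples $(\pi,\pi',f,f',\sigma)$, for an absolute constant $B$. It suffices to show that each contributes $O(N^{2+o(1)}L^{-B})$.

Fix such a tuple. By \eqref{eq:P2}, \eqref{eq:sigma} and $m'=(\ell_1'n_1-\ell_2'n_2)/d'$, all coordinates of both links are linear forms in $P_1=(m,n_1,x_1,y_1)$, with rational coefficients of height $L^{O(1)}$. If $mx_1-n_1y_1=k$, these forms automatically satisfy \eqref{eq:link}, its primed version, and the other three determinant equations. We are left with a sum over the integer solutions of $mx_1-n_1y_1=k$, subject to three conditions:
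\begin{itemize}
\item[(a)] all the linear forms take integer values;
\item[(b)] $(m,\ell_1\ell_2)=(m',\ell_1'\ell_2')=1$;
\item[(c)] $(n_1,n_2,k)\le L$.
\end{itemize}

Next we compute the phase, up to real linear forms in $m,n_1$. Put $\omega:=\xi_1d-\xi_2(\ell_1-\ell_2)$, and define $\omega'$ likewise. By \eqref{eq:P2}, the first link has phase $\omega y_1/\ell_1$, and the second has phase $\omega'y_1'/\ell_1'$. Since $y_1'/\ell_1'=z_1'/\ell_2'-z_2'/\ell_1'$, it follows from \eqref{eq:sigma} that the difference of the two phases is $\zeta_xx_1+\zeta_yy_1$, where
\[
\zeta_x=\frac{\ell_1\ell_2'-\ell_2\ell_1'}{d\ell_1'\ell_2'}\,\omega',\qquad\zeta_y=\frac\omega{\ell_1}-\frac{\omega'}{\ell_1'}.
\]
We also have
\[
d'\omega-d\omega'=\big(d(\ell_1'-\ell_2')-d'(\ell_1-\ell_2)\big)\xi_2.
\]
By \eqref{eq:generic} we can solve in turn for $\omega'$, $\omega$ and $\xi_2$. This gives integers $A_0\ge1$, $A_1$, $A_2$ of size $L^{O(1)}$ with
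\begin{equation}\label{eq:recover}
A_0\xi_2=A_1\zeta_x+A_2\zeta_y.
\end{equation}

It remains to remove the side conditions. By M\"obius inversion, the indicator of (c) is $\sum_{g\mid(n_1,n_2,k)}\lambda_g$ with $|\lambda_g|\le\tau(g)$. The terms with $g>L^B$ contribute $O(N^{2+o(1)}L^{-B})$ by Lemma~\ref{lem:trivial}. For $g\le L^B$, the conditions (a), (b) and $g\mid n_1,n_2$ depend only on $P_1$ modulo some integer $Q_0\le L^{O(1)}$. We detect them with additive characters, at a cost of $L^{O(1)}$. We keep the four smooth weights attached to $m,n_1,x_1,y_1$, and open the other eight by Fourier inversion. As $L$ is at least a fixed power of $N$, these integrals may be truncated at $L$ with negligible error.

The resulting sums have the form of Lemma~\ref{lem:quadric} with $R=1$. The frequencies of $x_1$ and $y_1$ are
\[
\tilde\zeta_x=\zeta_x+\frac{a_x}{Q_0}+O\Big(\frac{L^{O(1)}}N\Big),\qquad\tilde\zeta_y=\zeta_y+\frac{a_y}{Q_0}+O\Big(\frac{L^{O(1)}}N\Big),
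\]
with $a_x,a_y\in\Z$. Suppose that neither is $Z^{1/3}$-minor. Then some positive integer $r\le Z^{2/3}$ satisfies $\|r\tilde\zeta_x\|,\|r\tilde\zeta_y\|\le Z^{2/3}/N$. By \eqref{eq:recover}, the integer $r'=A_0Q_0r$ satisfies
\[
r'\le L^{O(1)}Z^{2/3},\qquad\|r'\xi_2\|\le L^{O(1)}Z^{2/3}/N.
\]
For small $\nu_1$ this contradicts the hypothesis that $\xi_2$ is $Z$-minor. Hence Lemma~\ref{lem:quadric} bounds each sum by $N^{2+o(1)}Z^{-1/3}$. The total is $L^{O(1)}N^{2+o(1)}Z^{-1/3}$, which is $O(N^{2+o(1)}L^{-B})$ when $\nu_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det} for admissible sequences]
By Lemma~\ref{lem:diag} and Proposition~\ref{prop:generic}, the sum over $\pi,\pi'$ in \eqref{eq:CS2} is $O(L^3N^{2+o(1)})$. Thus $\sS_1\ll L^{3/2}N^{2+o(1)}$, and \eqref{eq:CS1} gives $\sD\ll N^{2+o(1)}L^{-1/4}$. We take $\nu_0=\nu_1/4$.
\end{proof}

\section{From determinant equations to Type II sums}

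\subsection{Setup}

We now prove Theorem~\ref{thm:typeII}. Set
\[
(Z,\eta):=\begin{cases}(N^{1/200},\ \nu_0/200)&\text{in the general case},\\ (N^{1/6},\ 1/12)&\text{in the factorable case},\end{cases}
\]
so that $\eta_0=\nu_0/200$. By \eqref{eq:count} with $v=mn$, the left-hand side of \eqref{eq:typeII} is $O(MKN^{o(1)})$. Since $C_0\ge6$, we may fix $\eps>0$ and assume that
\begin{equation}\label{eq:ranges}
N^\eps\le K\le N^{1/100},\qquad M\ge N^{2-\eta}\ge N^{23/12}.
\end{equation}

For $P=(n,j)\in\Z^2$ with $N<n\le4N$, put
\[
\phi_P(\vartheta):=b_n\Psi(H(\vartheta n+\beta-j)),\qquad F:=\sum_P\phi_P.
\]
The function $F$ is $1$-periodic, and
\begin{equation}\label{eq:Fhat}
\hat F(k)=\frac1H\sum_{hn=k}b_n\hat\Psi\Big(\frac hH\Big)e(\beta h).
\end{equation}
Let $\mu:=\hat F(0)$. Our task is to bound $\sum_{m\sim M}|F(\alpha m)-\mu|$. From \eqref{eq:Fhat} and Parseval's identity,
\begin{equation}\label{eq:basic}
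\mu\ll KN^{o(1)},\qquad\hat F(k)\ll\frac{N^{o(1)}}H\quad(k\neq0),\qquad\int_0^1|F-\mu|^2\ll KN^{o(1)}.
\end{equation}

We decompose $|F|^2=F_0+F_1$ as follows. In the \emph{minor case}, where $\beta$ is $Z$-minor, we take $F_0=0$. Otherwise we are in the \emph{major case}, and we can write
\begin{equation}\label{eq:major}
r\beta=c+\lambda,\qquad1\le r\le Z,\qquad(c,r)=1,\qquad|\lambda|\le Z/N.
\end{equation}
In this case, for $P_i=(n_i,j_i)$ put
\[
\Delta(P_1,P_2):=(rj_1-c)n_2-(rj_2-c)n_1.
\]
Let $F_0$ and $F_1$ be the sums of $\phi_{P_1}\bar{\phi_{P_2}}$ over the pairs with $\Delta=0$ and $\Delta\ne0$, respectively. Both are $1$-periodic, because $\Delta$ is invariant under $(j_1,j_2)\mapsto(j_1+n_1,j_2+n_2)$. With $d=j_1n_2-j_2n_1$ we have $\Delta=rd-c(n_2-n_1)$. If $\phi_{P_1}\bar{\phi_{P_2}}$ is not identically zero, then
\begin{equation}\label{eq:dsize}
|d-\beta(n_2-n_1)|\le8K,\qquad\text{and hence}\qquad\Delta\ll ZK.
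\end{equation}

\subsection{Kloosterman fractions in the major case}

\begin{proposition}\label{prop:major}
Assume \eqref{eq:major}. Let $\frac14\le X\le N$, and let $k,d_0$ be integers with $0<|k|\le N^2$ and $|d_0|\le9K$. Put
\[
d(m,n):=\lfloor\beta n\rfloor-\lfloor\beta m\rfloor+d_0,\qquad\Delta(m,n):=rd(m,n)-c(n-m).
\]
For sequences $\gamma_m,\gamma'_n\ll N^{o(1)}$ supported on $(X,4X]$, let
\[
\sB:=\sum_{\substack{(m,n)=1\\ \Delta(m,n)\ne0}}\gamma_m\gamma_n'\,e\Big(k\,d(m,n)\frac{\bar n}m\Big).
\]
Then
\begin{equation}\label{eq:B1}
\sB\ll KZ^3XN^{47/48+o(1)}.
\end{equation}
If $R\ge\frac12$ and every $m$ with $\gamma_m\neq0$ has a divisor $p\sim R$, then also
\begin{equation}\label{eq:B2}
|\sB|^2\ll KN^{o(1)}\big(X^4R^{-1}+X^{7/2}Z^{3/2}R^{1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho(n):=r\lfloor\beta n\rfloor-cn$, so that $\Delta(m,n)=\rho(n)-\rho(m)+rd_0$. We have $\rho(n)=\rho_0$ exactly when
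\[
cn\equiv-\rho_0\pmod r\qquad\text{and}\qquad\rho_0\le\lambda n<\rho_0+r.
\]
Put $Z_1:=r+|\lambda|X\le2Z$. The level sets of $\rho$ divide the integers of $(X,4X]$ into $O(Z_1)$ arithmetic progressions of difference $r$, which we call \emph{cells}. Each cell has $O(1+X/Z_1)$ elements. The integer $\Delta(m,n)$ is $O(Z_1K)$, and it depends only on the cells containing $m$ and $n$.

Write $r=r_1r_2$, where $r_1$ is the largest divisor of $r$ coprime to $n$. This factorization depends only on the cell of $n$, and $(m,n)=1$ is equivalent to $(r_1m,r_2n)=1$. Reducing $rd=\Delta+cn-cm$ modulo $r_1m$ gives
\begin{equation}\label{eq:recip}
d(m,n)\frac{\bar n}m\equiv\Delta(m,n)\frac{\bar{r_2n}}{r_1m}+\frac{c\,\bar{r_2}}{r_1m}-\frac{c\,\bar{r_2n}}{r_1}\pmod1.
\end{equation}
Once the cell of $n$ is fixed, the last two terms depend only on $m$. On each of the $O(Z^2)$ pairs of cells, Lemma~\ref{lem:DFI} in the variables $r_1m$ and $r_2n$ gives the bound $XN^{o(1)}(KZN^2)^{3/8}(ZN)^{11/48}$. This proves \eqref{eq:B1}.

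The bound \eqref{eq:B2} is trivial unless $X\ge Z^3$, in which case each cell has $O(X/Z_1)$ elements. Choose one factorization $m=pu$ with $p\sim R$ for each $m$. Apply Cauchy--Schwarz in $u$ and $n$, and expand the square. By \eqref{eq:recip},
\begin{equation}\label{eq:BCS}
|\sB|^2\ll\frac{X^2N^{o(1)}}R\sum_{u,p,p'}\ \sum_{\mathcal P}\bigg|\sum_{\substack{n\in\mathcal P\\ (r_2n,\,r_1upp')=1}}e\Big(kE\frac{\bar{r_2n}}{r_1upp'}\Big)\bigg|,\qquad E:=\Delta p'-\Delta'p.
\end{equation}
Here $p,p'\sim R$ and $u\asymp X/R$, and $\mathcal P$ runs over the cells on which $\Delta=\Delta(pu,n)$ and $\Delta'=\Delta(p'u,n)$ are both nonzero.

Suppose first that $E\neq0$. Then $|E|\ll ZKR$, so
\[
\frac{(kE,r_1upp')}{r_1upp'}\ll\frac{(k,upp')ZK}X.
\]
Detect the class of $n$ modulo $r$ with additive characters, and apply Lemma~\ref{lem:weil}. The inner sum is then $O(N^{o(1)}((k,upp')ZKXR)^{1/2})$. The factor $(k,upp')\le(k,u)(k,p)(k,p')$ is $N^{o(1)}$ on average. There are $O(XR)$ triples and $O(Z)$ cells, so these terms give the second term of \eqref{eq:B2}.

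Now suppose that $E=0$, and bound the inner sum trivially. There are $O(X^2)$ tuples $(u,p,p',n)$ with $p=p'$. If $p\neq p'$, the equation
\[
0=E=(\rho(n)+rd_0)(p'-p)-\rho(pu)p'+\rho(p'u)p
\]
determines the cell. It also shows that $p/(p,p')$ divides the nonzero integer $\Delta$, whence $(p,p')\gg R/(Z_1K)$. Only $O(RZ_1K)$ pairs $p,p'$ have so large a common divisor. The number of tuples is therefore
\[
\ll\frac XR\cdot RZ_1K\cdot\frac X{Z_1}=KX^2.
\]
By \eqref{eq:BCS}, these terms give the first term of \eqref{eq:B2}.
\end{proof}

\subsection{The Fourier coefficients}

\begin{proposition}\label{prop:fourier}
In both cases, $\hat F_1(k)\ll K^{O(1)}N^{-\eta+o(1)}$ for $0<|k|\le N^2$.
\end{proposition}

\begin{proof}
In the minor case, \eqref{eq:Fhat} gives
\[
\hat F_1(k)=\frac1{H^2}\sum_{h_1n_1-h_2n_2=k}b_{n_1}\bar b_{n_2}\hat\Psi\Big(\frac{h_1}H\Big)\bar{\hat\Psi\Big(\frac{h_2}H\Big)}e(\beta(h_1-h_2)).
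\]
Since $K\ge N^\eps$, we may insert $w(h_1/N)w(h_2/N)$ with negligible error, where $w\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$. On opening the two Fourier transforms, we obtain an integral of sums $\sD$ with $|\xi_i-\beta|\le1/H=K/N$. By Lemma~\ref{lem:minor}$(i)$, $\xi_2$ is $Z/(2K)$-minor. Theorem~\ref{thm:det} gives the claim, because $Z^\nu=N^\eta$.

In the major case, unfold the integral defining $\hat F_1(k)$ and substitute $\vartheta=(j_1-\beta+z/H)/n_1$. This gives
\begin{multline*}
\hat F_1(k)=\sum_{n_1,n_2}\frac{b_{n_1}\bar b_{n_2}}{Hn_1}e\Big(\frac{k\beta}{n_1}\Big)\sum_{\substack{d\in\Z\\ rd\ne c(n_2-n_1)}}\ \sum_{\substack{j_1\bmod n_1\\ j_1n_2\equiv d\ (\mathrm{mod}\ n_1)}}e\Big(-\frac{kj_1}{n_1}\Big)\\
\times\int_\R\Psi(z)\Psi\Big(\frac y{n_1}\Big)e\Big(-\frac{kz}{Hn_1}\Big)dz,
\end{multline*}
where $y:=zn_2+H(d-\beta(n_2-n_1))$. Write $n_1=gm$ and $n_2=gn$ with $(m,n)=1$. The sum over $j_1$ vanishes unless $g$ divides both $d$ and $k$. By \eqref{eq:dsize} we may then write $d=g\,d(m,n)$ for some $|d_0|\le9K$, in the notation of Proposition~\ref{prop:major}. The sum over $j_1$ equals
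\[
g\,e\Big(-\frac kg\,d(m,n)\frac{\bar n}m\Big).
\]
For fixed $g,d_0,z$, the quantity $y$ is the sum of a function of $m$ and a function of $n$. So the formula
\[
\Psi\Big(\frac y{n_1}\Big)=\frac{n_1}N\int_\R\hat\Psi\Big(\frac{tn_1}N\Big)e\Big(\frac{ty}N\Big)dt
\]
separates the variables at bounded cost. We conclude that
\[
\hat F_1(k)\ll\frac{K^2}{N^2}\sum_{g\mid k,\ g\le4N}g\sup|\sB|.
\]
The supremum is over sums as in Proposition~\ref{prop:major}, with $X=N/g$, with $-k/g$ in place of $k$, and with $|\gamma_m|\le|b_{gm}|$ and $|\gamma'_n|\le|b_{gn}|$.

In the general case, \eqref{eq:B1} gives $g\sB\ll KZ^3N^{2-1/48+o(1)}\ll KN^{2-1/200}$, which suffices. In the factorable case, $gm$ has a divisor $p\sim N^{1/6}$, and $p/(p,g)$ divides $m$. After splitting the sum over $m$ into $O(\log N)$ parts, we may apply \eqref{eq:B2} with $N^{1/6}/g\ll R\ll N^{1/6}$. Each part satisfies
\[
g^2|\sB|^2\ll KN^{o(1)}\big(N^{4-1/6}+N^{7/2+1/4+1/12}\big)\ll KN^{4-1/6+o(1)},
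\]
as required.
\end{proof}

\subsection{The proportional pairs}

\begin{proposition}\label{prop:collinear}
In the major case, one has
\begin{equation}\label{eq:F0F1}
\int_0^1|F_0|\ll KN^{o(1)},\qquad\sup|F_1|\ll Z^2K^2N^{1+o(1)}.
\end{equation}
Moreover, there is a set $\mathcal E$ of $O(N^{1/2})$ integers such that
\begin{equation}\label{eq:F0sum}
\sum_{\substack{1\le m\le5M\\ m\notin\mathcal E}}|F_0(\alpha m)|\ll MKN^{o(1)}.
\end{equation}
\end{proposition}

\begin{proof}
Say that $P=(n,j)$ is \emph{active} at $\vartheta$ if $|\vartheta n+\beta-j|\le1/H$. Let $t(P)$ be the greatest common divisor of $n$ and $rj-c$. For fixed $P_1$ and $\Delta$, the vector $(n_2,rj_2-c)$ is determined up to multiples of $(n_1,rj_1-c)/t(P_1)$. So there are $O(t(P_1))$ choices of $P_2$.

If $\Delta\ne0$, then $t(P_1)\le|\Delta|\ll ZK$ by \eqref{eq:dsize}. Since $O(N)$ points are active at any $\vartheta$, the bound for $F_1$ follows. For $\Delta=0$ we get
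\begin{equation}\label{eq:F0point}
|F_0(\vartheta)|\ll N^{o(1)}\sum_{P\text{ active at }\vartheta}t(P).
\end{equation}
As $(c,r)=1$, the condition $t\mid rj-c$ confines $j$ to at most one class $j_t$ modulo $t$. Hence $\sum_{j\bmod n}t(P)\le n\tau(n)$. Each $P$ is active on an interval of length $2/(Hn)$, so integrating \eqref{eq:F0point} proves the first bound in \eqref{eq:F0F1}.

Let $\mathcal E$ be the set of positive $m\le5M$ for which some $P$ with $t=t(P)>M/N$ is active at $\alpha m$. For such $m$ and $P$, \eqref{eq:major} gives $|\alpha rmn-(rj-c)|\le2ZK/N$. Dividing by $t$, we see that $v=rmn/t$ is a multiple of $m$ with
\[
1\le v\le20ZN^2,\qquad\|\alpha v\|\le2ZK/M.
\]
By \eqref{eq:count}, \eqref{eq:ranges} and $M\le q\le N^2$, we obtain $|\mathcal E|\ll Z^2KN^{2+o(1)}/M\ll N^{1/2}$.

Finally, suppose that $P$ is active at $\alpha m$ and $t(P)=t\le M/N$. Then $v=mn/t\le20MN/t$ satisfies
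\[
\Big\|\alpha v+\frac{\beta-j_t}t\Big\|\le\frac1{Ht}.
\]
By \eqref{eq:F0point} and \eqref{eq:count}, the sum in \eqref{eq:F0sum} is
\[
\ll N^{o(1)}\sum_{t\le M/N}t\Big(\frac{MN}{tq}+1\Big)\Big(\frac q{Ht}+1\Big)
=N^{o(1)}\sum_{t\le M/N}\Big(\frac{MK}t+\frac{MN}q+\frac qH+t\Big).
\]
Each of the last three summands is at most $NK$, which proves \eqref{eq:F0sum}.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeII}]
Put
\[
G:=|F-\mu|^2-F_0=F_1-2\operatorname{Re}(\bar\mu F)+|\mu|^2.
\]
The first expression, with \eqref{eq:basic} and \eqref{eq:F0F1}, gives $\hat G(0)\ll KN^{o(1)}$. The second, with \eqref{eq:basic} and Proposition~\ref{prop:fourier}, gives $\hat G(k)\ll K^{O(1)}N^{-\eta+o(1)}$ for $0<|k|\le N^2$. The frequencies $|k|>N^2$ are negligible, because $G^{(j)}\ll_jN^3(HN)^j$ and $HN\le N^{2-\eps}$. By Poisson summation in $m$,
\[
\sum_m\Phi\Big(\frac mM\Big)G(\alpha m)\ll MN^{o(1)}\bigg(K+\frac{K^{O(1)}}{N^\eta}\sum_{0<|k|\le N^2}(1+M\|\alpha k\|)^{-2}\bigg).
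\]
The sum over $k$ is $O((N^2/q+1)(q/M+1))=O(N^2/M)$ by \eqref{eq:count}.

Let $\mathcal E$ be as in Proposition~\ref{prop:collinear} in the major case, and empty in the minor case. By \eqref{eq:F0F1} and \eqref{eq:ranges},
\[
\sum_{m\in\mathcal E}|G(\alpha m)|\ll N^{1/2+1/3+1/50+1+o(1)}\ll M.
\]
Remove these terms, and add back $F_0$ using \eqref{eq:F0sum}. By positivity,
\[
\sum_{m\sim M,\ m\notin\mathcal E}|F(\alpha m)-\mu|^2\ll MN^{o(1)}\Big(K+K^{O(1)}\frac{N^{2-\eta}}M\Big).
\]
Cauchy--Schwarz now bounds the terms of \eqref{eq:typeII} with $m\notin\mathcal E$ as required. The terms with $m\in\mathcal E$ contribute $O(N^{3/2+o(1)})=O(M)$.
\end{proof}

\section{Applications}

\subsection{Product sets}

\begin{proof}[Proof of Corollary~\ref{cor:sets}]
Let $\eta=\eta_0$ in part $(i)$ and $\eta=1/12$ in part $(ii)$, and let $0<\theta<1/(3-\eta)$. Choose $\eps\in(0,\eta)$ so small that
\[
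\theta(3-\eta+\eps)<1-\frac\eps{2C_0},
\]
and let $0<\delta\le\eps/(20C_0)$. Let $q$ be the denominator of a convergent of $\alpha$; as $\alpha$ is irrational, $q$ can be arbitrarily large. Define the parameters by
\[
M=q=N^{2-\eta+\eps},\qquad K=N^{\eps/(2C_0)},\qquad H=N/K.
\]
The right-hand side of \eqref{eq:typeII} is then $O(MK^{1/2}N^{o(1)})$.

In part $(i)$, let $(b_n)$ be the indicator of $\mathcal B\cap(N,2N]$. In part $(ii)$, let $(b_n)$ be the factorable sequence formed from the indicators of $\mathcal B$ and $\mathcal C$. In both cases $\sum_nb_n\ge N^{1-\delta}$, and $|\mathcal A\cap(M,2M]|\ge MN^{-2\delta}$. Take $\Psi\ge0$ with $\hat\Psi(0)=1$. Theorem~\ref{thm:typeII} gives
\[
\sum_{m\in\mathcal A,\ m\sim M}\ \sum_nb_n\psi_H(\alpha mn+\beta)\ge MKN^{-3\delta}-O\big(MK^{1/2}N^{o(1)}\big),
\]
which is positive for large $q$ by the choice of $\delta$. Hence the product set contains an integer $l\in(MN,8MN]$ with $\|\alpha l+\beta\|<1/H<l^{-\theta}$. Letting $q\to\infty$ gives infinitely many such integers.

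For $\eta=1/12$ we have $1/(3-\eta)=12/35$, which proves $(ii)$. For $(i)$, fix any $\theta$ strictly between $1/3$ and $1/(3-\eta_0)$, and require also that $\delta\le\theta-\frac13$.
\end{proof}

\subsection{Smooth numbers}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For $C>1$, the set $\mathcal A:=\{n\ge3:P^+(n)\le(\log n)^C\}$ is closed under multiplication. There are $X^{1-1/C+o(1)}$ integers up to $X$ with no prime factor above $(\log X)^C$; see \cite{HT}. Multiplying each by a suitable power of $2$ sends it into $\mathcal A\cap(X,2X]$, and each image arises $O(\log X)$ times. Thus $\mathcal A$ is $(2/C)$-dense. The theorem follows from Corollary~\ref{cor:sets}$(ii)$, with all three sets equal to $\mathcal A$ and $C$ large in terms of $\theta$.
\end{proof}

\end{document}
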